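\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\title{One Strategic Woman:\\Sharp Ranks from a Swap and a Coupon Collector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Suppose that a single woman in a uniformly random $n\times n$ marriage market manipulates men-proposing deferred acceptance optimally. Kupfer proved that the expected average ranks are then asymptotic to $(\ln n)^2$ for the women and $n/(2\ln n)$ for the men, and found the joint limit law of the two averages. His proof rests on three analytic theorems of Pittel. We give a short proof of the full result that assumes no earlier estimate for random stable matchings. Swapping two women in the men's lists shows that all women receive nearly equally many proposals, and an exact coupon-collector identity leads to the number of partners the manipulator can attain.
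\end{abstract}

\section{The theorem and proof outline}

When everyone in a balanced random market is truthful, men-proposing deferred acceptance (DA) favors the men: their average rank is near $\ln n$, against $n/\ln n$ for the women~\cite{pittel89}. Kupfer showed that one strategic woman reverses this advantage~\cite{kupfer18}, and recently obtained the exact asymptotics~\cite[Theorem~1]{kupfer26}. We give an elementary proof of his theorem.

Each of $n$ men and $n$ women ranks the entire opposite side uniformly at random, independently of the others, and prefers any partner to none. One woman $g$ is chosen in advance. She sees all preferences and may report any ordered subset of the men, the rest being unacceptable. Everyone else reports truthfully. Her report is \emph{optimal} if no other report gives her a DA partner she truly prefers. The average true ranks of the men's and the women's DA partners are $R^{\mathrm M}$ and $R^{\mathrm W}$, a first choice having rank~$1$.

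\begin{theorem}[Kupfer~\cite{kupfer26}]\label{thm:main}
Whichever optimal report $g$ uses, as $n\to\infty$,
\begin{equation}\label{eq:means}
\E R^{\mathrm W}\sim(\ln n)^2,\qquad \E R^{\mathrm M}\sim\frac{n}{2\ln n},
\end{equation}
and, with $U$ uniform on $(0,1)$,
\begin{equation}\label{eq:joint}
\left(\frac{\ln n}{n}R^{\mathrm M},\frac{R^{\mathrm W}}{\ln n}\right)\xrightarrow{d}(U,U^{-1}).
\end{equation}
\end{theorem}

We keep the first and last steps of~\cite{kupfer26}. If $g$ rejects everyone, she receives some number $K$ of offers, and the position $J$ of the best one is uniform on $\{1,\dots,K\}$. The theorem follows by averaging over $J$, once we know that
\[
R^{\mathrm M}\approx J,\qquad R^{\mathrm W}\approx n/J,\qquad K\approx n/\ln n,
\]
and that small values of $J$ contribute little. For the last three of these four facts, \cite{kupfer26} invokes Pittel's law of the hyperbola~\cite{pittel92}, his concentration theorem for unbalanced markets~\cite{pittel19}, and his bound on the largest total rank in a stable matching~\cite{pittel89}. Each of these comes from the asymptotic analysis of a high-dimensional integral.

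Two observations take their place. First, the outcome does not change if $g$ and another woman $w$ list only their eventual husbands. The two are then interchangeable for every other man, so their proposal counts differ essentially by a sum of fair signs. It follows that every woman receives about $J$ proposals, which gives both average ranks. Second, $\E[n/K]$ is exactly the $n$th harmonic number, by Wilson's coupon-collector description of DA~\cite{wilson} applied with the women proposing. The same collector gives an upper bound on $K$, and a one-sided bound that matches the mean forces concentration.

Both steps have predecessors. The swap is a two-woman variant of the insertion argument in~\cite[Section~2]{kupfer26}, which counts the offers to $g$ alone. Proposal counts of different women were compared up to a logarithmic factor in~\cite{kupfer18}, and up to constants, for most women in an unbalanced market, by Mauras, Pra\l at, and Vetta~\cite{mpv}. Studying a long DA run by letting the other side propose is the approach of Ashlagi, Kanoria, and Leshno~\cite{akl} and of Cai and Thomas~\cite{ct}.

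From matching theory we use only the theorem of Gale and Shapley~\cite{gs62}: the DA outcome is stable for the reported lists, and every proposer weakly prefers it to any other stable matching. We also use Hoeffding's inequality~\cite{hoeffding}: a sum of $k$ independent fair signs exceeds $t\sqrt k$ in absolute value with probability at most $2e^{-t^2/2}$. Throughout, $n$ is large, $H_k=1+\frac12+\dots+\frac1k$, and $\mu^W$ is the women-optimal stable matching for the true preferences.

\section{Single-name reports and a uniform index}\label{sec:index}

Run DA one proposal at a time, always moving the lowest-numbered free man who has not exhausted his list. Proposals from unacceptable men are made, counted, and rejected. A matched man thus proposes to exactly the women he weakly prefers to his final wife, so a perfect outcome determines the set of proposals.

\begin{lemma}\label{lem:single}
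Let $\mu$ be a perfect matching that is stable for some reports by the women. If a woman $w$ replaces her report by the single name $\mu(w)$, then DA matches her to $\mu(w)$. If $\mu$ was the DA outcome before the change, it remains the DA outcome.
\end{lemma}
\begin{proof}
Let $\nu$ be the new outcome. Since $\mu$ is still stable, every man weakly prefers $\nu$ to $\mu$. Hence $\nu$ is perfect and $\nu(w)=\mu(w)$. A pair blocking $\nu$ under the old reports would have to contain $w$, and then it would block $\mu$ as well. So $\nu$ is stable under the old reports, and it equals $\mu$ if $\mu$ was men-optimal for them.
\end{proof}

Now let all women but $g$ be truthful. An outcome that matches $g$ is perfect, because a single man and a single truthful woman would block. Following~\cite{kmp,kupfer26}, let $b_1,\dots,b_K$ be the men who propose to $g$, in order, when she reports the empty list. Some man exhausts his list in this run, so $K\ge1$. Let $\mu_j$ be the outcome when $g$ lists only $b_j$, and let $b_J$ be the man she truly likes best among $b_1,\dots,b_K$. Her true preferences play no part in defining the $b_j$ and $\mu_j$. Therefore
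\begin{equation}\label{eq:uniform}
\text{given the preferences of everyone but $g$, the index $J$ is uniform on $\{1,\dots,K\}$.}
\end{equation}

\begin{lemma}\label{lem:optimal}
The outcome of any optimal report is $\mu_J$. This matching is stable for the true preferences, and $b_J=\mu^W(g)$.
\end{lemma}
\begin{proof}
Under any report, DA copies the empty-list run until $g$ receives an acceptable offer. So she is matched if and only if she lists some $b_j$. By Lemma~\ref{lem:single}, the outcomes that match her are exactly $\mu_1,\dots,\mu_K$, and $\mu^W(g)$ is one of the $b_j$. This proves the first claim. In particular, her true list cut just after $b_J$ yields $\mu_J$. Restoring the men she ranks below $b_J$ creates no blocking pair, so $\mu_J$ is truly stable. Thus she likes $\mu^W(g)$ at least as much as $b_J$, and the two men coincide.
\end{proof}

Lemma~\ref{lem:optimal} and~\eqref{eq:uniform} are the reduction of~\cite[Section~2]{kupfer26}, where the two-way comparison used for Lemma~\ref{lem:single} also appears; see~\cite{shen} for coalitions.

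\section{Proposal counts and a harmonic identity}\label{sec:counts}

For $j\le K$, let $N_w(j)\ge1$ be the number of proposals that woman $w$ receives when $g$ lists only $b_j$.

\begin{lemma}\label{lem:swap}
With probability $1-O(1/n)$, every $j\le K$ satisfies
\begin{equation}\label{eq:equal}
\bigl|\sqrt{N_w(j)}-\sqrt j\bigr|\le8\sqrt{\ln n}\qquad\text{for all women }w.
\end{equation}
\end{lemma}
\begin{proof}
Fix a woman $w\ne g$ and two men $b,c$. Run DA with $g$ listing only $b$ and $w$ listing only $c$, and let $x$ and $y$ be the numbers of proposals to $g$ and to $w$. A man other than $b,c$ is unacceptable to both women. Swapping them in his list therefore exchanges the targets of his proposals to them and changes nothing else in the run.

Condition on the profile up to these $n-2$ independent fair swaps. This fixes $x+y$ and the set of men other than $b,c$ who propose to exactly one of $g,w$. These men, at most $x+y$ in number, contribute independent fair signs to $x-y$, while $b$ and $c$ change it by at most $2$. By Hoeffding's inequality,
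\[
|x-y|\le2+3\sqrt{(x+y)\ln n}
\]
except with probability $2n^{-9/2}$. So with probability $1-O(1/n)$ this holds for all of the at most $n^3$ triples $(w,b,c)$.

Assume that it does, and let $j\le K$. By Lemma~\ref{lem:single}, the triple $(w,b_j,\mu_j(w))$ produces $\mu_j$, so it has $x=N_g(j)$ and $y=N_w(j)$. Dividing by $\sqrt x+\sqrt y$ shows that all the numbers $\sqrt{N_w(j)}$ lie within $4\sqrt{\ln n}$ of $\sqrt{N_g(j)}$. It remains to check that $\sqrt j$ lies in the same interval, which follows from
\[
\min_wN_w(j)\le j\le N_g(j).
\]
The upper bound holds because $b_j$ makes the $j$th offer to $g$. For the lower bound, $\mu_j$ is perfect, so the last proposal of the run is accepted by a woman who held nobody. If she is $g$, then $N_g(j)=j$. Otherwise it is the only proposal she receives.
\end{proof}

To pass from counts to ranks, give each woman an independent infinite sequence of independent uniformly random men, and let her rank the men by first appearance. This produces the required preferences, and~\eqref{eq:uniform} still holds given the other women's whole sequences. Let $r_w(\mu)$ be the rank $w$ gives to $\mu(w)$, and let $D_w(\mu)\ge r_w(\mu)$ be the position at which he first appears in her sequence. For $j\le K$ put
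\[
W_j=\frac1n\sum_{w\ne g}r_w(\mu_j),\qquad \widetilde W_j=\frac1n\sum_{w\ne g}D_w(\mu_j).
\]
Neither depends on the sequence of $g$.

\begin{lemma}\label{lem:ranks}
For each fixed $\varepsilon\in(0,1)$ there is a constant $A$ such that, with $a=\lceil A\ln n\rceil$, the event
\[
G=\bigl\{\,|jW_j/n-1|\le\varepsilon\text{ and }|j\widetilde W_j/n-1|\le\varepsilon\text{ whenever }a\le j\le K\,\bigr\}
\]
has probability $1-O(1/n)$. Moreover, $\E[W_j;\,j\le K]\le2n/j$ for every $j\le n$.
\end{lemma}
\begin{proof}
Fix $j\le n$, and run DA with $g$ accepting her $j$th offer and no other. That offer arrives exactly when $j\le K$, and the outcome is then $\mu_j$. Condition on the men's lists and on all proposals and replies in this run, and suppose that $j\le K$.

The conditioning restricts each woman $w\ne g$ separately, and only through the relative order of her $N_w=N_w(j)$ proposers. Permuting their names in her sequence shows that this order is independent of the position and rank of the first of them. Hence the pairs $(r_w,D_w)$ at $\mu_j$ are conditionally independent, $D_w$ is geometric with success probability $N_w/n$, and $r_w$ is the minimum of a uniform $N_w$-subset of $\{1,\dots,n\}$. Their conditional moments satisfy
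\begin{equation}\label{eq:moments}
\E r_w=\frac{n+1}{N_w+1},\qquad \E D_w=\frac n{N_w},\qquad \E r_w^4\le\E D_w^4\le24\Bigl(\frac n{N_w}\Bigr)^4.
\end{equation}
Suppose also that $j\ge a$ and that~\eqref{eq:equal} holds for this $j$, which the conditioning determines. Then $|\sqrt{N_w/j}-1|\le8/\sqrt A$ for all $w$. For large $A$, independence and~\eqref{eq:moments} show that $jW_j/n$ and $j\widetilde W_j/n$ have means within $\varepsilon/2$ of $1$ and fourth central moments $O(n^{-2})$. By Markov's inequality, each is within $\varepsilon$ of $1$ except with probability $O(n^{-2})$. Summing over $j$ and using Lemma~\ref{lem:swap} proves the first claim.

For the second, fix $w\ne g$ and reveal the men's lists as they propose in the same run. Whenever a man first reaches the pair $\{g,w\}$, a fresh fair coin decides which of the two he approaches. Let $B\sim\operatorname{Bin}(j,\frac12)$ count the outcomes $w$ among the first $j$ coins, tossing extra coins if the run uses fewer. If $j\le K$, the run uses at least $j$ coins, so $N_w\ge B$. By~\eqref{eq:moments},
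\[
\E[r_w(\mu_j);\,j\le K]\le\E\frac{n+1}{B+1}\le\frac{2(n+1)}{j+1}\le\frac{2n}j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K}
We have $\E[n/K]=H_n$ and $\E K\sim n/\ln n$. The variable $Y=n/(K\ln n)$ satisfies $\E|Y-1|\to0$.
\end{lemma}
\begin{proof}
As in~\cite{wilson}, run truthful women-proposing DA with each woman reading her proposals from her sequence, a repeated proposal being rejected again. The entries read are independent and uniform, and the run stops as soon as every man has appeared. Its length
\[
C=\sum_wD_w(\mu^W)
\]
is therefore a coupon-collector time: a sum of independent geometric variables with success probabilities $k/n$, $1\le k\le n$. So $\E C=nH_n$, and $\E D_g(\mu^W)=H_n$ by symmetry among the women. On the other hand, Lemma~\ref{lem:optimal} says that $D_g(\mu^W)$ is the time at which the sequence of $g$ first enters $\{b_1,\dots,b_K\}$. This set is independent of her sequence, so $\E D_g(\mu^W)=\E[n/K]$. The identity follows.

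Next we bound $K$ from above. For every positive integer $s$,
\[
\E e^{-sC/n}=\prod_{k=1}^n\frac{k/n}{k/n+e^{s/n}-1}\le\prod_{k=1}^n\frac k{k+s}\le\frac{s!}{n^s}.
\]
Markov's inequality with $s$ large gives $\PP(C\le\theta n\ln n)=O(n^{-2})$ for each fixed $\theta<1$. Fix $\varepsilon$, take $G$ from Lemma~\ref{lem:ranks}, and let $F=G\cap\{K\ge(1+2\varepsilon)n/\ln n\}$. Neither $F$ nor $b_K$ depends on the sequence of $g$. So with probability $\PP(F)/n$, the event $F$ occurs and her first entry is $b_K$. In that case $J=K\ge a$ and $\mu_K$ is truly stable. Every woman then weakly prefers $\mu^W$ to $\mu_K$, and
\[
C\le\sum_wD_w(\mu_K)=1+n\widetilde W_K\le1+\frac{1+\varepsilon}{1+2\varepsilon}\,n\ln n.
\]
Thus $\PP(F)/n=O(n^{-2})$. Adding $\PP(G^c)$ gives
\begin{equation}\label{eq:tail}
\PP\bigl(K\ge(1+2\varepsilon)n/\ln n\bigr)=O(1/n).
\end{equation}
Since $\varepsilon$ is arbitrary, $\E(1-Y)_+\to0$. Also $\E Y=H_n/\ln n\to1$, so
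\[
\E|Y-1|=\E Y-1+2\,\E(1-Y)_+\to0.
\]
Finally, \eqref{eq:tail} and $K\le n$ give $\E K\le(1+o(1))n/\ln n$, and Jensen's inequality gives $\E K\ge n/H_n$.
\end{proof}

\section{The two means and the joint limit}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:uniform} and Lemma~\ref{lem:K},
\begin{equation}\label{eq:J}
\frac{J\ln n}n\xrightarrow{d}U,\qquad
\E J=\frac{\E K+1}2\sim\frac n{2\ln n},\qquad
\E\frac nJ=\E[YH_K]\ln n\sim(\ln n)^2.
\end{equation}
The last relation uses that $H_K/\ln n$ is bounded and tends to $1$ in probability.

By Lemma~\ref{lem:optimal} the outcome is $\mu_J$. The men's total rank is the number of proposals, so $R^{\mathrm M}=\frac1n\sum_wN_w(J)$. Since $J,N_w(J)\le n$, Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:men}
\E|R^{\mathrm M}-J|\le16\sqrt{n\ln n}+O(1)=o(n/\ln n).
\end{equation}
With~\eqref{eq:J}, this proves the men's half of~\eqref{eq:means}.

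For the women, $0\le R^{\mathrm W}-W_J\le1$, so we may work with $W_J$. Fix $\varepsilon$ and take $a=O(\ln n)$ and $G$ from Lemma~\ref{lem:ranks}. By~\eqref{eq:J}, $\PP(J<a)\to0$, so $|JW_J/n-1|\le\varepsilon$ with probability tending to $1$. Hence $JW_J/n\to1$ in probability. Together with~\eqref{eq:J} and~\eqref{eq:men}, this proves~\eqref{eq:joint}.

It remains to find the women's mean. As $W_J$ and $n/J$ lie in $[0,n]$,
\[
\E|W_J-n/J|\le\varepsilon\,\E[n/J]+n\PP(G^c)+\E[n/J;\,J<a]+\E[W_J;\,J<a].
\]
The second term is $O(1)$, and the third is at most $H_a\E[n/K]=H_aH_n=o((\ln n)^2)$. For the fourth, use~\eqref{eq:uniform}, the bound $YW_j\le W_j+n|Y-1|$, and the second claim of Lemma~\ref{lem:ranks}:
\[
\E[W_J;\,J<a]=\frac{\ln n}n\sum_{j<a}\E[YW_j;\,j\le K]\le\bigl(2H_a+a\,\E|Y-1|\bigr)\ln n=o((\ln n)^2).
\]
Since $\varepsilon$ is arbitrary, $\E R^{\mathrm W}\sim\E[n/J]\sim(\ln n)^2$.
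\end{proof}

\end{document}
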